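\documentclass[runningheads,11pt]{llncs}
\usepackage{a4wide,amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\textsf{fss}}
\newcommand{\opt}{\textsf{opt}}

\begin{document}
\title{EPTAS for Weighted Completion Time on Uniformly Related Machines with Family Setup Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study non-preemptive scheduling of jobs that are partitioned into families, where a machine performs a setup whenever it turns to a new family. The machines are uniformly related, the jobs have weights and release dates, and the numbers of machines and families are part of the input. The goal is to minimize the total weighted completion time or, more generally, the weighted sum of the $\phi$-th powers of the completion times for a fixed positive integer $\phi$. We give a deterministic EPTAS for this problem. To our knowledge, the best ratio published so far is $2$, and it applies only to total weighted completion time on a single machine without release dates.
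\end{abstract}

\section{Introduction}
In the family setup scheduling problem \prob, a set $J$ of $n$ jobs is processed without preemption on $m$ uniformly related machines. Machine $i$ has speed $v_i>0$. Job $j$ has a size $p_j>0$, a weight $w_j>0$ and a release date $r_j\ge0$, and it belongs to a family $f(j)$. Family $f$ has a setup size $s_f\ge 0$. All these numbers are rational. On machine $i$, job $j$ takes $p_j/v_i$ time and a setup of family $f$ takes $s_f/v_i$ time.

A schedule gives every job $j$ a machine $i$ and a starting time $S_j\ge r_j$, and the job completes at $C_j=S_j+p_j/v_i$. The schedule is feasible if the jobs of each machine do not overlap and there is room for the setups. That is, $S_j\ge s_{f(j)}/v_i$ if $j$ is the first job of machine $i$, and
\[ S_j\ge C_{j'}+s_{f(j)}/v_i \]
if $j$ immediately follows a job $j'$ of another family. A setup may be performed before the next job is released. A \emph{batch} is a maximal run of jobs of one family on one machine, together with the setup that precedes it.

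The cost of a schedule is $\sum_j w_jC_j^\phi$, where $\phi$ is a fixed positive integer, and $\opt$ denotes the minimum cost. The main case is $\phi=1$, the problem $Q|r_j,s_f|\sum w_jC_j$. Larger values of $\phi$ correspond to weighted $\ell_\phi$-norms of the completion times. We show that \prob\ has an EPTAS.

\paragraph{Definitions of approximation algorithms.}
A polynomial time approximation scheme (PTAS) finds, for each fixed $\eps>0$, a solution of cost at most $(1+\eps)\opt$ in polynomial time. It is an efficient PTAS (EPTAS) if its running time is a computable function of $1/\eps$ times a polynomial in the input length whose degree does not depend on $\eps$. It is an FPTAS if that function is a polynomial too. Minimizing total completion time on one machine with release dates is strongly NP-hard even without setups \cite{LRB}, so \prob\ with $\phi=1$ has no FPTAS unless P$=$NP.

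\paragraph{Notation and preliminaries.}
We assume that $1/\eps$ is an integer. It is enough to obtain the ratio $(1+\eps)^{O(\phi)}$. A quantity is called \emph{constant} if it is bounded by a computable function of $\eps$ and $\phi$. A procedure is \emph{efficient} if its running time has the form allowed for an EPTAS. We use the following constants, which we have not tried to optimize:
\[ k=\frac{2\cdot25^\phi}{\eps},\quad K=2^k,\quad \Gamma=(24K)^\phi,\quad D=\frac{\Gamma}{\eps},\quad \Lambda=K^4,\quad \rho=\Lambda^D . \]
In particular, $K\ge\max\{32,1/\eps\}$. Two simple facts are used throughout.
\begin{itemize}
\item[(F1)] Deleting a job from a feasible schedule keeps it feasible. Indeed, the next job on the machine either has a setup of its own, or is in the family of the deleted job and can use the setup of their batch.
\item[(F2)] If one feasible schedule ends by time $t$, then another one, shifted by $t$, can be appended to it.
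\end{itemize}

\paragraph{Previous studies of scheduling with family setups.}
Family setups model changes of tools, cleaning and reconfiguration, and they have a large literature; see the surveys \cite{PK,ANCK}. For total weighted completion time on one machine, Monma and Potts \cite{MP} gave an exact algorithm that is polynomial when the number of families is fixed. For an arbitrary number of families, Divakaran and Saks \cite{DS} gave a $2$-approximation, and we are not aware of a later improvement. Exact formulations for identical machines are studied in \cite{KIL}. Constant factor approximations are known for two neighboring models, one in which jobs can be split \cite{CVV} and one in which jobs consist of several operations \cite{MMP}. The makespan objective is better understood. Without release dates, it has an EPTAS on identical machines by Jansen, Klein, Maack and Rau \cite{JKMR}, and a PTAS on uniformly related machines by Jansen, Maack and M\"acker \cite{JMM}.

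\paragraph{Earlier approximation schemes for the problem without setups.}
For total weighted completion time, Skutella and Woeginger \cite{SW} gave a PTAS on identical machines, Afrati et al.\ \cite{Afrati} handled release dates, and Chekuri and Khanna \cite{CK} handled uniformly related machines. Epstein and Levin \cite{EL} obtained an EPTAS for uniformly related machines with release dates. Their result is the special case of ours in which $\phi=1$ and all setup sizes are zero.

Also close to our work is the PTAS of Sitters \cite{Sitters} for the traveling repairman problem on trees. On a single machine, a family behaves much like a branch of a tree of depth two. The exponent in the running time of that scheme grows with $1/\eps$, and it does not deal with an unbounded number of machines of different speeds.

\paragraph{Outline of the scheme.}
The difficulty in \prob\ is that the jobs of a family share setups, while they may be spread over many scales of time and of speed. We treat the two kinds of scales separately. After rounding (Section \ref{sec:round}), we reduce the problem to one with a constant number of time slots in which jobs may be rejected (Section \ref{sec:horizon}). This step adapts the restart technique of Sitters \cite{Sitters}. A guessing step, based on the shifting technique of Hochbaum and Maass \cite{HM}, then creates gaps between the setup sizes (Section \ref{sec:guess}). The families and the machines now split into groups, and a family can use the machines of faster groups only through tiny batches that we call packets.

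Each group is described by an integer linear program (ILP) of bounded dual treedepth (Section \ref{sec:ilp}). Building configurations from whole batches follows \cite{JKMR}. Configurations that record, period by period, the large jobs and a rounded volume of small jobs on a related machine are used by Jaykrishnan and Levin \cite{JL}. Finally, a dynamic program passes the unused space for packets from faster groups to slower ones (Section \ref{sec:use}). Dynamic programs over speed groups appear in \cite{HS,JMM}. Ours has to keep a separate amount of space for each time slot. We show that polylogarithmically many values per slot suffice, and this makes the scheme efficient.

\section{Rounding}\label{sec:round}
An instance is \emph{rounded} if all job sizes, all setup sizes and all ratios of speeds are integer powers of $1+\eps$, and $\eps p_j\le s_{f(j)}$ for every job $j$. Changing the unit of time keeps an instance rounded. The separate treatment of jobs that are much larger than their setup is also used in \cite{JMM}.

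\begin{proposition}\label{prop:round}
Given an instance $I$, one can efficiently compute a rounded instance $I'$ with $\opt(I')\le(1+\eps)^{5\phi}\opt(I)$, such that the assignment and starting times of any feasible schedule for $I'$ give a feasible schedule for $I$ of no larger cost.
\end{proposition}
\begin{proof}
Round job sizes and positive setup sizes up, and speeds down, to powers of $1+\eps$. Every duration grows by a factor of at most $(1+\eps)^2$. Multiplying all starting times by this factor therefore restores feasibility.

Now call $j$ \emph{long} if $\eps p_j>s_{f(j)}$. Move each long job $j$ to a new family of its own, whose setup size is the smallest power of $1+\eps$ that is at least $\eps p_j$. This size is at most $2\eps p_j$. Discard empty families. The resulting instance $I'$ is rounded.

Take a schedule that was feasible before this second step. Start every job that is not long at time $(1+3\eps)S_j$, and start a long job on machine $i$ at time $(1+3\eps)S_j+2\eps p_j/v_i$. The long job then has room for its new setup. It completes at $(1+3\eps)C_j-\eps p_j/v_i$, so it is also followed by room for a setup of its old family. No gap between jobs shrinks. Hence the new schedule is feasible for $I'$, and completion times grow by a factor of at most $1+3\eps\le(1+\eps)^3$.

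Conversely, every setup that is required in $I$ is also required in $I'$, and no duration is shorter in $I'$ than in $I$.
\qed\end{proof}

From now on all instances are rounded. In particular, $p_j\le Ks_{f(j)}$ for every $j$.

\section{Reduction to a bounded horizon}\label{sec:horizon}
A \emph{bounded horizon instance} is a rounded instance together with \emph{prices} $0=\pi_1\le\pi_2\le\dots\le\pi_{K+1}$. A \emph{labeled schedule} gives each job a label $\ell_j\in\{1,\dots,K+1\}$ and feasibly schedules the jobs with $\ell_j\le K$. The jobs with label $K+1$ are \emph{rejected}. The labeled schedule has \emph{delay} $\delta$ if $C_j\le\ell_j+\delta$ for every scheduled job. Its \emph{price} is
\begin{equation}\label{eq:price}
\sum_j w_j\pi_{\ell_j}=\sum_{\ell=1}^K(\pi_{\ell+1}-\pi_\ell)\sum_{j:\ell_j>\ell}w_j .
\end{equation}
We write $\Pi^*$ for the minimum price of a labeled schedule with delay $0$.

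\begin{lemma}\label{lem:horizon}
Assume that for bounded horizon instances with $0<\pi_{K+1}\le\Gamma\pi_2$ one can efficiently find a labeled schedule with delay $21$ and price at most $(1+\eps)\Pi^*$. Then for rounded instances one can efficiently find a schedule of cost at most $(1+\eps)^2\opt$.
\end{lemma}
\begin{proof}
Let $\theta=\min_jp_j/\max_iv_i$, which is a lower bound on every completion time. We build one schedule for each $a\in\{0,\dots,k-1\}$ and return the best.

Fix $a$ and put $t_b=2^{a-k}K^b\theta$ for $b\ge0$. Let $B$ be the first index with
\[ t_B\ge\max_jr_j+\sum_j(p_j+s_{f(j)})/\max_iv_i . \]
This index is polynomially bounded. Define
\[ \tau_{b,\ell}=(\ell+23)t_b\quad(1\le\ell\le K),\qquad \tau_{b,K+1}=\tau_{b+1,1}=24Kt_b . \]
The $b$-th bounded horizon instance contains \emph{all} jobs and machines, measures time in units of $t_b$, and has the prices $\pi_\ell=\tau_{b,\ell}^\phi-\tau_{b,1}^\phi$. These prices satisfy $\pi_2\ge t_b^\phi$ and $\pi_{K+1}\le\Gamma t_b^\phi$. Let $\Pi_b^*$ be the optimal price of this instance, and let $\sigma_b$ be the labeled schedule given by the assumption.

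For $b=0,\dots,B$ we run $\sigma_b$ shifted by $2t_b$. A job with label $\ell\le K$ in $\sigma_b$ then completes by time $\tau_{b,\ell}$. Since $\tau_{b,K}\le2t_{b+1}$, these schedules do not overlap. We keep only the first copy of each job, and the result is feasible by (F1) and (F2). By the choice of $B$ we have $\Pi^*_B=0$. So $\sigma_B$ gives label $1$ to all jobs, and every job completes by time $\tau_{B,1}$.

Let $U(t)$ be the weight of the jobs that are not complete by time $t$. For $t\in[\tau_{b,\ell},\tau_{b,\ell+1})$, the value $U(t)$ is at most the weight of the jobs whose label in $\sigma_b$ exceeds $\ell$. By \eqref{eq:price}, the cost of our schedule is
\begin{equation}\label{eq:cost}
\int_0^\infty U(t)\,\phi t^{\phi-1}\,dt\ \le\ \tau_{0,1}^\phi\sum_jw_j+(1+\eps)\sum_{b=0}^B\Pi_b^* .
\end{equation}

Consider an optimal schedule, with completion times $C_j^*$. It gives a labeled schedule of delay $0$ for the $b$-th instance, in which job $j$ has label $\min\{\lceil C_j^*/t_b\rceil,K+1\}$. Since $t_0<\theta$, there is an index $b(j)\ge0$ with $t_{b(j)}<C_j^*\le t_{b(j)+1}$. Job $j$ is rejected for $b<b(j)$, has a label $\ell\le K$ for $b=b(j)$, and has label $1$ for $b>b(j)$. Its prices telescope, and together with $\tau_{0,1}^\phi$ they sum to
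\[ \tau_{b(j),\ell}^\phi\le(C_j^*+24t_{b(j)})^\phi . \]
So \eqref{eq:cost} is at most $(1+\eps)\sum_jw_j(C_j^*+24t_{b(j)})^\phi$.

As $a$ varies, $t_{b(j)}$ runs over the $k$ largest numbers below $C_j^*$ that have the form $2^z\theta$ with $z$ an integer. The average of $t_{b(j)}/C_j^*$ is therefore at most $2/k$. By convexity, $(1+24y)^\phi\le1+25^\phi y$ for $y\in[0,1]$. Hence the average cost of the $k$ schedules is at most $(1+\eps)(1+2\cdot25^\phi/k)\opt=(1+\eps)^2\opt$.
\qed\end{proof}

\section{Guessing}\label{sec:guess}
A bounded horizon instance is \emph{separated} if it comes with a number $\alpha>0$ such that every setup size lies in $[\alpha\rho^g,\alpha\rho^{g+1}/\Lambda)$ for some integer $g$. To obtain separated instances we guess which families to set aside, by trying a constant number of options. We cannot simply reject these families, since their jobs with label $1$ contribute nothing to $\Pi^*$. Instead they get a time slot of their own.

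\begin{lemma}\label{lem:guess}
Assume that for separated instances, with arbitrary prices, one can efficiently find a labeled schedule with delay $10$ and price at most $\Pi^*$. Then the assumption of Lemma \ref{lem:horizon} holds.
\end{lemma}
\begin{proof}
We try every $d\in\{0,\dots,D-1\}$ and return the best result. Call a family $f$, and its jobs, \emph{medium} if $\lfloor\log_\Lambda s_f\rfloor\equiv d\pmod D$. The medium jobs form a separated instance with $\alpha=\Lambda^d$, because $D\ge2$. The other jobs form a separated instance with $\alpha=\Lambda^{d+1}$. Both instances contain all the machines.

Solve the medium instance with the prices $\pi'_1=0$ and $\pi'_\ell=\pi_{K+1}$ for $\ell\ge2$. Then reject all its jobs whose label is not $1$. This does not change the price, and the schedule now ends by time $11$. Solve the other instance with the prices $\pi$, and append its schedule shifted by $11$. The combined labeled schedule has delay $21$.

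Let $\ell^*_j$ be the labels of a labeled schedule with delay $0$ and price $\Pi^*$. By (F1), it can be restricted to either instance. Since $\pi'_\ell\le\Gamma\pi_\ell$ for all $\ell$, our price is at most
\[ \Pi^*+\Gamma\sum_{j\text{ medium}}w_j\pi_{\ell_j^*} . \]
Each job is medium for exactly one value of $d$. So for some $d$ this bound is at most $(1+\Gamma/D)\Pi^*=(1+\eps)\Pi^*$.
\qed\end{proof}

In the next two sections we solve separated instances as Lemma \ref{lem:guess} requires. We first round every release date down to an integer, which does not increase $\Pi^*$. It then suffices to obtain delay $9$, since shifting the output by $1$ restores the original release dates.

\section{The integer linear program}\label{sec:ilp}

\paragraph{Groups.}
Let $\alpha_g=\alpha\rho^g$ and $u_g=\alpha_g/K^4$. We call $u_g$ the \emph{unit} of group $g$. A family $f$ and its jobs are in \emph{group} $g$ if $\alpha_g\le s_f<\alpha_{g+1}/\Lambda$. A machine of speed $v$ is in group $g$ if $\alpha_g\le Kv<\alpha_{g+1}$. After multiplying $\alpha$ by a power of $\rho$, all families and machines are in groups $1,\dots,G$, where $G$ is polynomially bounded.

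Consider a machine of speed $v$ in group $g$. It cannot complete a setup of a higher group by time $K$. On the other hand,
\begin{equation}\label{eq:small}
u_g\le v/K^3,\qquad\text{and}\qquad s_f\le v/K^3\ \text{ for every family $f$ of a lower group.}
\end{equation}

\paragraph{Tiny jobs and bundles.}
A job of group $g$ is \emph{tiny} if its size is at most $u_g/K$. As is usual for this objective \cite{Afrati}, we order such jobs by their ratio of weight to size. Fix a family $f$ of group $g$ and a release date $r$. Lay the tiny jobs of the pair $(f,r)$ consecutively on $[0,\infty)$, as intervals of length $p_j$, in non-increasing order of $w_j/p_j$. The $y$-th \emph{bundle} of $(f,r)$ consists of the jobs whose left endpoint is in $[(y-1)u_g,yu_g)$. Its total size is at most $(1+1/K)u_g$. The first $y$ bundles either cover $[0,yu_g)$ or contain all these jobs, so the ordering gives the following property.
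\begin{itemize}
\item[(B)] A set of tiny jobs of $(f,r)$ of total size at most $yu_g$ weighs at most as much as the first $y$ bundles of $(f,r)$.
\end{itemize}
In the \emph{glued instance}, each non-empty bundle is replaced by one job of family $f$. This job has release date $r$, the total weight of the bundle, and size exactly $(1+1/K)u_g$, which we call the \emph{bundle size}. A labeled schedule for the glued instance gives one for the original jobs with the same price and delay. The ILP is written for the glued instance.

\paragraph{Items and valid sequences.}
A \emph{window} is a pair $W=(h,\ell)$ of integers with $0\le h<\ell\le K$, and $\ell$ is its label. An \emph{item} has a positive size and a window. A sequence of items is \emph{$\delta$-valid} for speed $v$ if the following two conditions hold.
\begin{itemize}
\item[(V1)] Both coordinates of the windows are non-decreasing along the sequence.
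\item[(V2)] For every window $(h,\ell)$, the items whose windows are contained in $[h,\ell]$ have total size at most $(\ell-h+\delta)v$.
\end{itemize}

\begin{lemma}\label{lem:valid}
A sequence that is $\delta$-valid for speed $v$ can be executed in its order on a machine of speed $v$, so that each item with window $(h,\ell)$ runs within $[h,\ell+\delta]$.
\end{lemma}
\begin{proof}
Start each item as early as its predecessor and the left end of its window allow. Consider an item $e$ with label $\ell$. Let $e'$ be the last item up to and including $e$ that starts exactly at the left end $h'$ of its own window. The first item of the sequence is such an item, so $e'$ exists. From time $h'$ until $e$ completes, the machine works without a break on the items from $e'$ to $e$. By (V1) their windows are contained in $[h',\ell]$. By (V2) they take at most $\ell-h'+\delta$ time.
\qed\end{proof}

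\paragraph{Patterns, packets and gaps.}
Let $\Sigma_g$ consist of the bundle size of group $g$ and the powers of $1+\eps$ in $(u_g/K,\alpha_{g+1}]$. This set contains all setup sizes and job sizes of group $g$ in the glued instance.

A \emph{pattern} of group $g$ is a non-empty sequence of items with sizes in $\Sigma_g$ and total size at most $2\alpha_{g+1}$. It describes a batch. Its first item is the setup, and the other items are \emph{places} for jobs. The pattern \emph{suits} a family $f$ of group $g$ if its setup has size $s_f$. Its \emph{volume} is its total size rounded up to a multiple of $u_g$.

A pattern is a \emph{packet with label} $\ell$ if all its items have the window $(\ell-1,\ell)$ and its volume is at most $3K$ times the size of its setup. Packets describe batches that are sent to machines of higher groups. A packet that suits a family of group $g$ has volume at most $\alpha_{g+1}$. By \eqref{eq:small}, its volume is also at most $v/K$ for every speed $v$ of a higher group.

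A \emph{gap with label} $\ell$ of group $g$ is an item with window $(\ell-1,\ell)$ whose size is a positive multiple of $u_g$. It reserves space for packets of lower groups.

\paragraph{Configuration.}
A \emph{configuration} for a speed $v$ of group $g$ is a possibly empty sequence of patterns and gaps of group $g$. It has at most one gap with each label, and the sequence of all its items must be $6$-valid for $v$.

\begin{lemma}\label{lem:count}
Each group has a constant number of distinct speeds, patterns and configurations, and they can be listed efficiently.
\end{lemma}
\begin{proof}
The speeds of a group differ by a factor of at most $\rho$ and their ratios are powers of $1+\eps$, so their number is constant. For the same reason $|\Sigma_g|$ is constant. By (V2), a configuration has total size at most $(K+6)v\le2\alpha_{g+1}=2\rho K^4u_g$, and the last bound holds for patterns by definition. Every item has size at least $u_g/K$. Hence a pattern or a configuration has at most $2\rho K^5$ items, each with a constant number of possible sizes and windows.
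\qed\end{proof}

\paragraph{The decision variables.}
We define a program $\mathrm{ILP}_g(Y,Y')$ for every group $g$ and vectors $Y,Y'\in\mathbb{Q}^K_{\ge0}$. Here $Y_\ell$ is the space that higher groups leave for packets with label $\ell$, and $Y'_\ell$ is the space passed on to lower groups. All jobs, families, patterns and speeds below belong to group $g$. All variables are non-negative integers, and a variable that is not defined is read as zero.
\begin{itemize}
\item For a job $j$ and a window $W=(h,\ell)$ with $h\ge r_j$, the variable $x_{jW}$ indicates that $j$ takes a place with window $W$. The variable $x_{j\infty}$ indicates that $j$ is rejected.
\item For a pattern $P$ that suits a family $f$, the variable $y_{fP}$ counts the batches of $f$ with pattern $P$ on machines of group $g$. If $P$ is a packet, then $y'_{fP}$ counts such batches that are sent to higher groups.
\item For a configuration $c$ for speed $v$, the variable $z_{vc}$ counts the machines of speed $v$ that have configuration $c$.
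\end{itemize}
Let $\mathrm{gap}_\ell(c)$ be the size of the gap with label $\ell$ in $c$, or zero if there is none. The volume sent away and the space offered with label $\ell$ are the linear expressions
\[ E_\ell=\sum_f\ \sum_{P\text{ a packet with label }\ell}\mathrm{vol}(P)\,y'_{fP},\qquad A_\ell=\sum_{v,c}\mathrm{gap}_\ell(c)\,z_{vc} . \]

\paragraph{The ILP.}
Put
\[ Q=2n\rho K^4,\qquad L=\lceil\log_2(8KQ)\rceil,\qquad \eta=\frac1{4KL} . \]
Let $N_P(p,W)$ be the number of places of size $p$ and window $W$ in $P$. Let $N_c(P)$ be the number of occurrences of $P$ in $c$, and let $m(v)$ be the number of machines of speed $v$. The objective is to minimize the price
\[ \sum_jw_j\Big(\pi_{K+1}x_{j\infty}+\sum_{W=(h,\ell)}\pi_\ell x_{jW}\Big). \]
Every job either chooses a window or is rejected:
\begin{equation}\label{c:job} x_{j\infty}+\sum_Wx_{jW}=1\qquad\forall j . \end{equation}
The batches of a family have enough places for its jobs:
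\begin{equation}\label{c:place} \sum_{j:\,f(j)=f,\ p_j=p}x_{jW}\le\sum_PN_P(p,W)\,(y_{fP}+y'_{fP})\qquad\forall f,\ \forall p\in\Sigma_g,\ \forall W . \end{equation}
The batches that stay in the group match the configurations, and every machine gets one configuration:
\begin{align}
\sum_fy_{fP}&=\sum_{v,c}N_c(P)\,z_{vc}&&\forall P,\label{c:pattern}\\
\sum_cz_{vc}&=m(v)&&\forall v.\label{c:machine}
\end{align}
The packets fit into the space left by higher groups. What remains is passed on together with the new gaps, and it may be slightly overestimated:
\begin{align}
E_\ell&\le Y_\ell&&\forall\ell\le K,\label{c:export}\\
Y'_\ell&\le(1+\eta)(Y_\ell-E_\ell+A_\ell)&&\forall\ell\le K.\label{c:pass}
\end{align}

\paragraph{Solving the ILP.}
The \emph{dual graph} of a matrix has a vertex for each row, and two rows are adjacent if some column is non-zero in both. We use the following theorem of Kouteck\'y, Levin and Onn \cite{KLO}. An integer program $\min\{c^{\top}x: Mx=b,\ x\ge0,\ x\text{ integral}\}$ with integer data can be solved in time $F(\|M\|_\infty,\mathrm{td})$ times a polynomial in its encoding length. Here $\mathrm{td}$ is the treedepth of the dual graph of $M$, and $F$ is a computable function. About treedepth we only need that a single vertex has treedepth $1$, that deleting a vertex lowers the treedepth by at most $1$, and that the treedepth of a graph is the maximum over its components.

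\begin{lemma}\label{lem:solve}
$\mathrm{ILP}_g(Y,Y')$ can be solved efficiently.
\end{lemma}
\begin{proof}
Write \eqref{c:pass} as $E_\ell-A_\ell\le Y_\ell-Y'_\ell/(1+\eta)$. Divide this constraint and \eqref{c:export} by $u_g$, and round their right-hand sides down. All coefficients in the constraints are now integers of constant absolute value. Scale the objective to be integral and add slack variables, which do not change the dual graph.

By Lemma \ref{lem:count}, the number of rows \eqref{c:pattern}--\eqref{c:pass} is constant. Once they are deleted, each component of the dual graph belongs to a single family. Each family has a constant number of rows \eqref{c:place}, and deleting them leaves the rows \eqref{c:job} isolated. So the treedepth is constant and the theorem applies.
\qed\end{proof}

\section{Using the ILP}\label{sec:use}
We combine the groups by a shortest path computation. For $g=0,\dots,G$ let
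\[ \mathcal Y_g=\{0\}\cup\{(1+\eta)^iu_g:\ i\in\mathbb Z_{\ge0},\ (1+\eta)^i\le2Q\} . \]
The \emph{network} has a node $(g,Y)$ for every $Y\in\mathcal Y_g^K$. There is an arc from $(g,Y)$ to $(g-1,Y')$ if $\mathrm{ILP}_g(Y,Y')$ is feasible, and its length is the optimal value of this program. A \emph{complete path} leads from $(G,0)$ to a node with first coordinate $0$.

We have $|\mathcal Y_g|\le2+8KL^2$, and $L$ is at most $\log_2n$ plus a constant. Since $(\ln n)^{4K}\le(4K)^{4K}n$, the number of pairs $(Y,Y')$ for one group is at most a constant times $n$. By Lemma \ref{lem:solve}, a shortest complete path can be found efficiently. Theorem \ref{thm:lower} bounds its length, and Theorem \ref{thm:upper} turns it into a schedule.

\begin{theorem}\label{thm:lower}
The network has a complete path of length at most $\Pi^*$.
\end{theorem}
\begin{proof}
Take a labeled schedule of the original jobs with delay $0$ and price $\Pi^*$. We may assume that $\ell_j=\lceil C_j\rceil$ for every scheduled job, and that every setup immediately precedes the first job of its batch. Regard a job or setup that runs during $[S,C]$ as an item with window $(\lfloor S\rfloor,\lceil C\rceil)$. The items of each machine satisfy (V1). Since release dates are integers, the window $(h,\ell)$ of a job $j$ satisfies $h\ge r_j$.

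Jobs that are not tiny will be regarded as places of their own size. To \emph{exchange} a set of tiny jobs of one pair $(f,r)$, of total size $\xi>0$, means to replace them by $\lceil\xi/u\rceil$ places of the bundle size, where $u$ is the unit of the group of $f$. These places are reserved for $(f,r)$. There are no more of them than jobs replaced, and their total size is at most $(1+1/K)\xi+2u$.

Fix a machine of speed $v$ in group $g$. Each of its batches is either \emph{native}, meaning of group $g$, or \emph{foreign}, meaning of a lower group.

\smallskip\noindent\emph{Native batches.}
In each native batch, for each window and each release date, exchange the tiny jobs that have this window and this release date. The new places inherit the window and are put where one of these jobs was, so (V1) is kept. By (V1) a batch uses fewer than $2K$ windows, and at most $K$ release dates occur. A batch of family $f$ thus undergoes at most $2K^2$ exchanges, and their additive terms sum to at most $4K^2u_g\le s_f/K$. Hence the total increase in a native batch is at most a $1/K$ fraction of its size.

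\smallskip\noindent\emph{Foreign batches.}
Fix a label $\ell\le K$. Let $f$ be a family of a lower group, with unit $u$, whose jobs with label $\ell$ on this machine have total size $\xi_f>0$. Exchange the tiny ones among them, separately for each release date. The resulting places have total size
\[ \xi'_f\le(1+1/K)\xi_f+2Ku\le(1+1/K)\xi_f+s_f/K . \]
Give all these places the window $(\ell-1,\ell)$. This respects the release dates, because $r_j<C_j\le\ell$ for each of the jobs.

Split the places greedily into sets, closing a set as soon as its size reaches $Ks_f$, and put a setup of $f$ with the same window in front of each set. Every place has size at most $Ks_f$. So each resulting pattern has volume at most $(2K+1)s_f+u\le3Ks_f$, and it is a packet with label $\ell$. There are at most $1+\xi'_f/(Ks_f)$ packets, and $u\le s_f/K$. Their total volume is therefore at most
\begin{equation}\label{eq:vol}
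\xi'_f+\Big(1+\frac{\xi'_f}{Ks_f}\Big)\Big(1+\frac1K\Big)s_f\ \le\ \Big(1+\frac4K\Big)(\xi_f+s_f).
\end{equation}

Let $X_\ell$ be the amount of foreign work, measured in size, that the machine does during $[\ell-1,\ell]$. Among its jobs with label $\ell$, only the first can start before time $\ell-1$. Among the batches containing such jobs, only the batch of that first job can have a setup that starts before time $\ell-1$. By \eqref{eq:small}, summing over the families $f$ above gives
\[ \sum_f(\xi_f+s_f)\le X_\ell+(K+1)v/K^3\le X_\ell+v/K . \]

If there is at least one such family, we create a gap with label $\ell$. Its size is the total volume of these packets, rounded up to a multiple of $u_g$. By \eqref{eq:vol} and \eqref{eq:small}, this size is at most
\begin{equation}\label{eq:gap}
\Big(1+\frac4K\Big)\Big(X_\ell+\frac vK\Big)+\frac v{K^3}\ \le\ X_\ell+\frac{4X_\ell}K+\frac{2v}K .
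\end{equation}
We put the gap at the position of one of the foreign jobs with label $\ell$. After doing this for all $\ell$, we remove all foreign items from the sequence.

\smallskip\noindent\emph{The configuration of the machine.}
A gap with label $\ell$ lies between native batches, at the position of a job that completed in $(\ell-1,\ell]$. Earlier items started before time $\ell$ and ended by time $\ell$. Later items started after time $\ell-1$. So (V1) holds for the new sequence.

For (V2), fix a window $(h,\ell)$. The original native items with windows contained in $[h,\ell]$, together with $X_{h+1},\dots,X_\ell$, amount to at most $(\ell-h)v$. The machine does at most $Kv$ work in total. By \eqref{eq:gap} and the bound for native batches, our changes add at most $(4/K)Kv+K(2v/K)=6v$. The sequence is thus $6$-valid. In particular, every native batch has size at most $(K+6)v\le2\alpha_{g+1}$, so it is a pattern and the sequence is a configuration. Counting the native batches, the packets and the configurations of all machines defines $y$, $y'$ and $z$ that satisfy \eqref{c:pattern} and \eqref{c:machine} in every group.

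\smallskip\noindent\emph{Assigning the jobs.}
A job that is not tiny keeps its place or stays rejected, so its label is unchanged. For each pair $(f,r)$, sort the places reserved for it by non-decreasing label and fill them with its bundles in order. Reject any bundles that remain. This defines $x$ that satisfies \eqref{c:job} and \eqref{c:place}.

Suppose that the tiny jobs of $(f,r)$ with label at most $\ell\le K$ had total size $\xi$, and let $u$ be the unit of their group. Then at least $\xi/u$ of the reserved places have label at most $\ell$. By (B), the bundles in these places weigh at least as much as those tiny jobs. By \eqref{eq:price}, the objective values of all groups sum to at most $\Pi^*$.

\smallskip\noindent\emph{The path.}
We choose the vectors one coordinate at a time, so fix a label and drop it from the notation. Let $E^g$ and $A^g$ be the values of $E$ and $A$ in group $g$, and put
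\[ R^g=\sum_{g'>g}(A^{g'}-E^{g'}),\qquad Z^g=\min\{R^g,Qu_g\} . \]
Every packet was counted in a gap of a higher group, so $R^g\ge E^g\ge0$ for $g\ge1$, and also $R^0\ge0$. There are at most $n$ packets, so $E^g\le n\alpha_{g+1}=Qu_g/2$. It follows that $E^g\le Z^g$.

We claim that $Z^{g-1}\le Z^g-E^g+A^g$. If $Z^g=R^g$, the right-hand side equals $R^{g-1}$. Otherwise it is at least $Qu_g/2\ge Qu_{g-1}$. In both cases the claim follows.

Since $\rho$ is an integer, $Z^g$ is a multiple of $u_g$ in $[0,Qu_g]$. Hence there is $Y^g\in\mathcal Y_g$ with $Z^g\le Y^g\le(1+\eta)Z^g$, and in particular $Y^G=0$. Now $E^g\le Y^g$ and
\[ Y^{g-1}\le(1+\eta)Z^{g-1}\le(1+\eta)(Y^g-E^g+A^g). \]
These are \eqref{c:export} and \eqref{c:pass}, so the nodes $(g,Y^g)$ form the required path.
\qed\end{proof}

\subsection{Transforming the ILP solutions into the output}

\begin{theorem}\label{thm:upper}
Given a complete path, one can efficiently construct a labeled schedule with delay $9$ whose price is the length of the path.
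\end{theorem}

Let $(g,Y^g)$ be the nodes of the path, and take an optimal solution for the ILP of each of its arcs. Let $E^g_\ell$ and $A^g_\ell$ be the values of $E_\ell$ and $A_\ell$ in the solution for group $g$. Constraint \eqref{c:pass} may overestimate the free space in each of the $G$ groups. The next lemma shows that only $L$ of these errors matter. The reason is that a single gap is larger than all the packets that come from more than $L$ groups below it.

\begin{lemma}\label{lem:space}
For every label $\ell\le K$ and every group $g$,
\[ \sum_{g'\ge g}E^{g'}_\ell\le\Big(1+\frac1K\Big)\sum_{g'>g}A^{g'}_\ell . \]
\end{lemma}
\begin{proof}
We drop $\ell$ from the notation. Let $g_0$ be the highest group with $A^{g_0}>0$, or let $g_0=0$ if there is none. From $Y^G=0$, \eqref{c:export} and \eqref{c:pass} we get $Y^g=E^g=0$ for all groups $g\ge g_0$. So the lemma holds for these groups, and we may assume $g_0\ge1$.

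For $g\le g_0$ we show by downward induction that
\[ Y^g+\sum_{g'>g}E^{g'}\le(1+\eta)^{g_0-g}\sum_{g'>g}A^{g'} . \]
Both sides vanish for $g=g_0$. For the step, \eqref{c:pass} gives
\[ Y^{g-1}+\sum_{g'\ge g}E^{g'}\le(1+\eta)\Big(Y^g+\sum_{g'>g}E^{g'}+A^g\Big)\le(1+\eta)^{g_0-g+1}\sum_{g'\ge g}A^{g'} . \]
Now $E^g\le Y^g$ and $(1+\eta)^L\le e^{1/(4K)}\le1+1/(2K)$. This proves the lemma for $g\ge g_0-L$, even with the factor $1+1/(2K)$.

It remains to account for the groups below $g_0-L$. Each group $g'$ has $E^{g'}\le Y^{g'}\le2Qu_{g'}$. So these groups together send a volume of at most
\[ \sum_{g'<g_0-L}2Qu_{g'}\le4Q\rho^{-L}u_{g_0}\le\frac{u_{g_0}}{2K}\le\frac{A^{g_0}}{2K} . \]
The last inequality holds because $A^{g_0}$ is a positive multiple of $u_{g_0}$. Adding this to the bound for $g_0-L$ proves the lemma for all smaller $g$.
\qed\end{proof}

\paragraph{Allocating the batches.}
By \eqref{c:machine}, we can give a configuration to every machine, using each configuration $c$ on exactly $z_{vc}$ machines of speed $v$. By \eqref{c:pattern}, we can give a family to every pattern that occurs in these configurations, so that family $f$ receives $y_{fP}$ occurrences of $P$. In addition we create $y'_{fP}$ copies of each packet $P$ for family $f$.

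\paragraph{Allocating the packets.}
Fix a label $\ell$. Lay the gaps with label $\ell$ consecutively on $[0,\infty)$ in non-increasing order of group, where a gap of size $A$ takes a half-open segment of length $(1+1/K)A$. On a second copy of $[0,\infty)$, lay the packets with label $\ell$ in non-increasing order of group, with lengths equal to their volumes. Assign each packet to the gap whose segment contains the packet's left endpoint.

A packet of group $g$ starts strictly before $\sum_{g'\ge g}E^{g'}_\ell$. By Lemma \ref{lem:space}, its gap exists and is on a machine of a group higher than $g$. If this machine has speed $v$, the packet has volume at most $v/K$. Only the last packet of a gap can extend beyond the segment of the gap. So a gap of size $A$ on a machine of speed $v$ receives a volume of at most $(1+1/K)A+v/K$.

Replace every gap by the concatenation of its packets. Their items have the window of the gap, so (V1) is kept. A machine has at most $K$ gaps, of total size at most $(K+6)v$. The total increase on the machine is at most $(K+6)v/K+v\le3v$. Hence its sequence is now $9$-valid.

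\paragraph{Allocating the jobs.}
By \eqref{c:place}, the jobs with $x_{jW}=1$ can be put into distinct places, where job $j$ gets a place of size $p_j$ and window $W$ in a pattern of its own family. Such a job receives the label of $W$. By \eqref{c:job}, all other jobs have $x_{j\infty}=1$, and we reject them. Delete the unused places, and then the setups of patterns that contain no job. The sequences remain $9$-valid, and we execute them using Lemma \ref{lem:valid}.

Every job is preceded by a setup of its family, with only jobs of that family in between. A job $j$ with window $(h,\ell)$ starts no earlier than $h\ge r_j$ and completes by time $\ell+9$. The price is the sum of the objective values of the programs, which is the length of the path. Replacing the bundles by their jobs completes the proof of Theorem \ref{thm:upper}.

\paragraph{Summary of the scheme.}
The scheme rounds the input by Proposition \ref{prop:round}. For each of the $k$ values of $a$, it forms the polynomially many bounded horizon instances of Lemma \ref{lem:horizon}. For each of these instances and each of the $D$ values of $d$, it forms the two separated instances of Lemma \ref{lem:guess}.

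In a separated instance it rounds the release dates down, builds the network, finds a shortest complete path, converts it into a labeled schedule, and shifts this schedule by $1$. By Theorems \ref{thm:lower} and \ref{thm:upper}, the result has delay $10$ and price at most $\Pi^*$, as Lemma \ref{lem:guess} requires. Lemmas \ref{lem:guess} and \ref{lem:horizon} and Proposition \ref{prop:round} then give a feasible schedule for the input of cost at most $(1+\eps)^{5\phi+2}\opt$.

All steps are deterministic and efficient. The encoding length of every number that arises is at most a constant times a polynomial in the input length. Rescaling $\eps$ yields our main result.

\begin{theorem}
For every fixed positive integer $\phi$, problem \prob\ has an EPTAS. In particular, $Q|r_j,s_f|\sum w_jC_j$ has an EPTAS.
\end{theorem}

\end{document}
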